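\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Periodic simple groups]{Periodic simple groups with a prescribed
centralizer of an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite two-generator periodic simple groups in which the
centralizer of an involution is a prescribed locally finite group. It may be
$\SL_2(k)$ for any infinite locally finite field $k$ of odd characteristic, or
it may have Sylow $2$-subgroups of order $2$, which answers Problem~15.101 of
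the Kourovka Notebook.
\end{abstract}
\maketitle

\section{Introduction}

A finite simple group is very nearly determined by the centralizer of one of
its involutions. Brauer and Fowler \cite{BF} proved that only finitely many
finite simple groups share a given centralizer. Many groups cannot occur as
the centralizer at all. For instance, by theorems of Burnside and of Brauer
and Suzuki \cite{BS}, the centralizer of an involution in a non-abelian finite
simple group always contains a second involution.

Two involutions in a periodic group generate a finite subgroup, and so part of
this theory extends to periodic groups. The basic result is due to Shunkov
\cite{Sh}: a periodic group which has an involution with finite centralizer is
locally finite. One would like to know which infinite centralizers have the
same effect. Suchkov \cite{Su} obtained a periodic analogue of Suzuki's theorem
on groups with abelian centralizers of involutions, and Sozutov \cite{So}
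proved local finiteness when the centralizer is quasicyclic and is not a
maximal subgroup. Dihedral subgroups give the least information when no two
involutions commute, and for this situation Shlepkin posed the following
question \cite[Problem 15.101]{KN}.

\medskip
\begin{quote}
Suppose that a periodic group has an involution whose centralizer is locally
finite and has Sylow $2$-subgroups of order $2$. Must the group be locally
finite?
\end{quote}
\medskip

Several related examples are known. Sozutov and Durakov \cite{SD} showed that
the $Z^*$-theorem fails for periodic groups. Amelio \cite{Am}, extending joint
work with Andr\'e and Tent \cite{AAT}, constructed non-split periodic sharply
$2$-transitive groups by forcing products of involutions to have odd order.
These constructions are not designed to make the centralizer of an involution
locally finite. Ershov and Jaikin-Zapirain \cite{EJ} found, for every prime
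$p$, infinite finitely generated $p$-groups whose subgroups of infinite index
are all locally finite. For $p=2$ the centralizers of involutions in their
groups are infinite $2$-groups.

In this article we show that Shlepkin's question has a negative answer, and
that the isomorphism type of the centralizer can be chosen in advance from the
following class.

\begin{definition}\label{flex}
A group $C$ is \emph{flexible} provided the following hold.
\begin{enumerate}
\item $C$ is countable and locally finite and has exactly one involution $t$.
\item Whenever $F$ is a free group of finite rank and $\Omega$ is a finite set
of non-trivial elements of $(C/\gen t)*F$, there is a homomorphism
$(C/\gen t)*F\to C/\gen t$ which is the identity on $C/\gen t$ and whose kernel
is disjoint from $\Omega$.
\end{enumerate}
\end{definition}

Condition (ii) says that $C/\gen t$ satisfies no non-trivial mixed identity
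(see \cite[Section 5]{HO}). We call a finite group \emph{small} if it is cyclic
of odd order or dihedral of order $2n$ with $n\ge 3$ odd. We shall prove the
following theorem.

\begin{theorem}\label{MT}
Suppose that $C$ is a flexible group. Then there are $2^{\aleph_0}$ pairwise
non-isomorphic infinite two-generator periodic simple groups $G$ such that
\begin{enumerate}
\item $G$ has exactly one conjugacy class of involutions, and the centralizer
of an involution is isomorphic to $C$; and
\item every proper subgroup of $G$ either centralizes an involution or is small.
\end{enumerate}
In particular, $G$ is not locally finite although all its proper subgroups are.
\end{theorem}

Two families of flexible groups are given in Lemmas~\ref{embed} and \ref{SL2}.
The first settles Shlepkin's question.

\begin{theorem}\label{Shl}
For every odd prime $p$ there is an infinite two-generator periodic simple
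group $G$ with an involution $t$ such that $C_G(t)=\gen t\times O$, where $O$
is a locally finite $p$-group.
\end{theorem}

The second shows that Shunkov's theorem does not extend even to linear
centralizers.

\begin{theorem}\label{lin}
Suppose that $k$ is an infinite locally finite field of odd characteristic.
Then there are $2^{\aleph_0}$ pairwise non-isomorphic infinite two-generator
periodic simple groups which contain involutions and in which the centralizer
of each involution is isomorphic to $\SL_2(k)$. Every proper subgroup of these
groups is linear of degree $2$ over some field.
\end{theorem}

A flexible group satisfies no law. Our method therefore says nothing about
soluble centralizers, and in particular it does not settle Mazurov's question
on locally cyclic centralizers \cite[Problem 15.54]{KN}.

Following the method of Ol'shanskii \cite{Ol}, we obtain $G$ as a direct limit
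of hyperbolic groups, in this case quotients of the $(2,3,7)$ triangle group.
The difficulty is caused by the infinite dihedral subgroups. If $tt^g$ has
infinite order and we impose the relation $(tt^g)^n=1$ with $n$ odd, then $t$
and $t^g$ become conjugate in $\gen{t,t^g}$ as well as by $g$, and so the
centralizer of $t$ acquires a new element. We show that, modulo $\gen t$, the
new centralizer is the free product of the old one and a free group.
Flexibility then allows us to identify the free generators with elements of
$C$ without collapsing the ambient group.

Section~2 states the results on hyperbolic groups which we use, and Section~3
provides the examples of flexible groups. In Section~4 we apply Smith theory to
show that the normalizer of a subgroup of prime order in a Dehn filling acts on
an explicit tree. This is Theorem~\ref{tree}, and it is our means of computing
centralizers. Section~5 introduces the class of hyperbolic groups in which the
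construction takes place and deals with the two easier ways of passing from one
member to the next. The step described in the previous paragraph is carried out
in Section~6, where the new centralizer is determined in Lemma~\ref{structD}.
In Section~7 we pass to the limit.

Maps onto quotient groups are often denoted by bars, and $x^g=g^{-1}xg$. A
subgroup $P$ of $X$ is \emph{malnormal} if $P\cap P^g=1$ for all
$g\in X\setminus P$, and \emph{almost malnormal} if all these intersections are
finite. A malnormal subgroup contains the normalizer of each of its non-trivial
subgroups. A group is \emph{elementary} if it has a cyclic subgroup of finite
index. We refer to \cite{Go} for finite groups and to \cite{Se} for groups
acting on trees.

\section{Preliminaries}

This section collects the facts about hyperbolic groups and their quotients on
which the construction depends. Recall that an infinite elementary group has a
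finite normal subgroup with infinite cyclic or infinite dihedral quotient.

\begin{lemma}\label{hyp}
Suppose that $X$ is a hyperbolic group. Then the following hold.
\begin{enumerate}
\item $X$ has finitely many conjugacy classes of finite subgroups. If $X$ is
infinite, then it has an element of infinite order.
\item The centralizer of an element of $X$ is quasiconvex and finitely generated.
\item An element $g$ of infinite order lies in a unique maximal elementary
subgroup $E(g)$. This subgroup is quasiconvex and almost malnormal, and it
contains $C_X(g)$ and every elementary subgroup containing $g$.
\item $X$ acts with finite stabilizers on a contractible simplicial complex of
finite dimension.
\item The free product of $X$ and a finite group, amalgamated over a finite
subgroup, is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. See \cite[Chapter III.$\Gamma$]{BH} and, for (iii),
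\cite[Section 1]{Ol}. In (iv) one takes a Rips complex.
\end{proof}

We use two kinds of quotient. The first is Dehn filling.

\begin{theorem}\label{fill}
Suppose that $P$ is an infinite almost malnormal quasiconvex subgroup of a
hyperbolic group $X$. Then there is a finite set $B\subseteq P\setminus\{1\}$
with the following property. If $N$ is a normal subgroup of finite index in $P$
which is disjoint from $B$, and $K$ is the normal closure of $N$ in $X$, then
\begin{enumerate}
\item $X/K$ is hyperbolic and $K\cap P=N$; and
\item $K$ is the free product of the subgroups $N^g$, $g\in T$, for some right
transversal $T$ to $PK$ in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 7.11]{Bo}, $X$ is hyperbolic relative to $P$. Thus (i) is
\cite[Theorem 1.1 and Corollary 1.2]{Os}; the torsion-free case was obtained
independently in \cite{GM}. The subgroup $P$ is hyperbolically embedded in $X$
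by \cite[Proposition 4.28]{DGO}, and so (ii) is Sun's Cohen--Lyndon theorem
\cite[Theorem 2.5]{Sun}.
\end{proof}

\begin{theorem}[Ol'shanskii]\label{Olsh}
Suppose that $H$ is a non-elementary subgroup of a hyperbolic group $X$ and
that $H$ normalizes no non-trivial finite subgroup of $X$. Then there is an
epimorphism from $X$ onto a hyperbolic group $\ov X$ such that
\begin{enumerate}
\item $\ov H=\ov X$;
\item the kernel is torsion-free, and every element of finite order in $\ov X$
is the image of an element of finite order; and
\item if $x,y\in X$ have finite order, then $C_{\ov X}(\ov x)=\ov{C_X(x)}$, and
$\ov x$ and $\ov y$ are conjugate only if $x$ and $y$ are conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorems 1 and 2]{Ol} or \cite[Theorem 1]{Mi}. There (iii) is
obtained for the elements of any finite set given in advance. We take a set of
representatives for the conjugacy classes of elements of finite order.
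\end{proof}

Whenever a group acts on a CW-complex, we require that it permutes the cells
and that the stabilizer of a cell fixes the cell pointwise. For a simplicial
action this is achieved by barycentric subdivision.

\begin{theorem}[Smith]\label{Smith}
Suppose that a group of prime order $r$ acts on a CW-complex of finite
dimension which has the $\GF(r)$-homology of a point. Then the fixed subcomplex
also has the $\GF(r)$-homology of a point. In particular, it is non-empty and
connected.
\end{theorem}

\begin{proof}
See \cite[Theorem VII.10.5]{Br}.
\end{proof}

\section{Two families of flexible groups}

Here we produce the centralizers which appear in Theorems~\ref{Shl} and
\ref{lin}.

\begin{lemma}\label{embed}
Suppose that $A$ is a countable locally finite group with exactly one
involution $t$, and that $p$ is an odd prime. Then there is a flexible group
$O\rtimes A$ in which $O$ is a locally finite $p$-group centralized by $t$.
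\end{lemma}

\begin{proof}
Let $\mathcal K$ be the class of groups $O\rtimes A$ with $O$ a countable
locally finite $p$-group centralized by $t$. The members of $\mathcal K$
satisfy Definition~\ref{flex}(i).

Let $M\in\mathcal K$, let $F$ be free of finite rank and let $\Omega$ be a
finite set of non-trivial elements of $(M/\gen t)*F$. The normal closure $U$ of
$F$ in this free product is a free group, and it is complemented by $M/\gen t$.
Put $U_1=U$ and $U_{i+1}=[U_i,U]U_i^p$. These are characteristic subgroups of
$U$ with trivial intersection, and each $U/U_i$ is a locally finite $p$-group.
Choose $i$ so that $U_i\cap\Omega=\emptyset$ and set $M^*=(U/U_i)\rtimes M$,
with $t$ acting trivially. Then $M^*\in\mathcal K$ and
$M^*/\gen t=((M/\gen t)*F)/U_i$. Hence there is a homomorphism
$(M/\gen t)*F\to M^*/\gen t$ which is the identity on $M/\gen t$ and whose
kernel is disjoint from $\Omega$.

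For a given $M$ there are countably many pairs $(F,\Omega)$. Treating them one
after another and taking the union, we obtain $M^+\in\mathcal K$ which contains
$M$ and in which all these pairs have such a homomorphism. The union of the
chain $A\le A^+\le A^{++}\le\cdots$ belongs to $\mathcal K$ and is flexible.
\end{proof}

The next lemma is a special case of known results on mixed identities in linear
groups \cite{To}. We include the short argument.

\begin{lemma}\label{SL2}
If $k$ is an infinite locally finite field of odd characteristic, then
$\SL_2(k)$ is flexible.
\end{lemma}

\begin{proof}
Definition~\ref{flex}(i) is clear. Let $F$ be free on $x_1,\dots,x_m$ and let
$\Omega$ be a finite set of non-trivial elements of $\PSL_2(k)*F$. Then
$\Omega\subseteq A*F$ for some finite subgroup $A$ of $\PSL_2(k)$. A
non-trivial element of $A$ fixes at most two points of the projective line over
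$k$, so $A$ has infinitely many regular orbits on this line. Choose points
$z_1^+,z_1^-,\dots,z_m^+,z_m^-$ in $2m$ different regular orbits. Let $e_i^\pm$
be the projection of the column space $k^2$ with image $z_i^\pm$ and kernel
$z_i^\mp$. For $\lambda\in k^\times$, we map $x_i$ to the image in $\PSL_2(k)$
of the matrix $\lambda e_i^++\lambda^{-1}e_i^-$.

Let $w\in\Omega\setminus A$ and write
$$w=a_0x_{i_1}^{n_1}a_1\cdots x_{i_s}^{n_s}a_s,$$
where $s\ge1$, $n_j\ne0$, $a_j\in A$, and $a_j\neq1$ whenever $0<j<s$ and
$i_j=i_{j+1}$. Represent each $a_j$ by a matrix in $\SL_2(k)$. The value of $w$
is then represented by a Laurent polynomial in $\lambda$ with matrix
coefficients, and the coefficient of $\lambda^{|n_1|+\dots+|n_s|}$ is
$$a_0f_1a_1\cdots f_sa_s,$$
where $f_j$ is $e_{i_j}^+$ or $e_{i_j}^-$ according to the sign of $n_j$. Each
$f_j$ has rank $1$ and, by the choice of the points, $a_j$ does not map the
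image of $f_{j+1}$ to the kernel of $f_j$. Hence this coefficient is non-zero
and the Laurent polynomial is not constant. It therefore takes the values
$\pm1$ for only finitely many $\lambda$. As $k$ is infinite, some $\lambda$
serves for all the elements of $\Omega$.
\end{proof}

\section{Normalizers in a Dehn filling}

In this section $X$, $P$, $N$ and $K$ are as in Theorem~\ref{fill}, and we
assume in addition that $N$ is torsion-free. Then $K$ is torsion-free by
Theorem~\ref{fill}(ii), so the finite subgroups of $X$ embed in $\ov X=X/K$.
Since $P$ is infinite and almost malnormal, $P=N_X(P)$. Our aim is to describe
the normalizers of the subgroups of prime order in $\ov X$.

\begin{notation}\label{graph}
Suppose that $S\le\ov X$ has prime order $r$.
\begin{enumerate}
\item $\mathcal L$ is the set of subgroups $R\le X$ of order $r$ with $\ov R=S$.
\item $\mathcal P$ is the set of conjugates $Q$ of $P$ with $S\le\ov Q$.
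\item $\Gamma(S)$ is the bipartite graph whose vertices are the $K$-orbits on
$\mathcal L$ and on $\mathcal P$, and whose edges are the $K$-orbits on
$\{(R,Q)\in\mathcal L\times\mathcal P\mid R\le Q\}$. The orbit of $(R,Q)$ joins
the orbit of $R$ to the orbit of $Q$.
\end{enumerate}
\end{notation}

We speak of $\mathcal L$-vertices and $\mathcal P$-vertices. The group
$N_{\ov X}(S)$ acts on $\Gamma(S)$ by conjugation. The stabilizer of the vertex
containing $R\in\mathcal L$ is $\ov{N_X(R)}$, and the stabilizer of the vertex
containing $Q\in\mathcal P$ is $N_{\ov Q}(S)$.

The space in the next proof is a version of the one used by Petrosyan and Sun
\cite{PS} to study the cohomology of Dehn fillings.

\begin{theorem}\label{tree}
If $S\le \ov X$ has prime order, then $\Gamma(S)$ is a non-empty tree.
\end{theorem}

\begin{proof}
Let $r=|S|$. Let $Y$ be the barycentric subdivision of a complex as in
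Lemma~\ref{hyp}(iv), and let $\Pi$ be the set of all conjugates of $P$,
regarded as a discrete space. As $K$ is torsion-free, it acts freely on $Y$ and
on $\Pi\times Y$. Define $Z$ to be the double mapping cylinder of the projections
$$Y/K\longleftarrow(\Pi\times Y)/K\longrightarrow\Pi/K.$$
This is a CW-complex of finite dimension on which $\ov X$ acts.

We first show that $Z$ is acyclic. Let $T$ be as in Theorem~\ref{fill}(ii). The
groups $P^g$, $g\in T$, represent the $K$-orbits on $\Pi$, and $K\cap P^g=N^g$.
Hence $(\Pi\times Y)/K$ is the disjoint union of the spaces $Y/N^g$, $g\in T$.
Now $Y/N^g$ and $Y/K$ are classifying spaces for $N^g$ and $K$, and $K$ is the
free product of the groups $N^g$. So the left hand projection induces
isomorphisms on homology in positive degrees. The right hand projection induces
an isomorphism in degree $0$, and $Y/K$ is connected. The Mayer--Vietoris
sequence now shows that $Z$ has the homology of a point. By
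Theorem~\ref{Smith}, the fixed subcomplex $Z^S$ has the $\GF(r)$-homology of a
point.

The space $Z^S$ is the double mapping cylinder of
$$(Y/K)^S\longleftarrow((\Pi\times Y)/K)^S\longrightarrow(\Pi/K)^S,$$
and we determine the components of these three spaces. Plainly
$(\Pi/K)^S=\mathcal P/K$. Let $W$ be $Y$ or $\Pi\times Y$, and let $E$ be the
preimage of $S$ in $X$. The $K$-orbit of $w\in W$ is fixed by $S$ if and only
if the stabilizer $E_w$ maps onto $S$. Since $E_w\cap K=1$, this happens if and
only if $E_w\in\mathcal L$. Thus the preimage of $(W/K)^S$ in $W$ is the
disjoint union of the subcomplexes $W^R$, $R\in\mathcal L$. By
Theorem~\ref{Smith}, each $Y^R$ is non-empty and connected. Furthermore,
$$(\Pi\times Y)^R=\{Q\in\Pi\mid R\le Q\}\times Y^R.$$
Therefore the components of $(Y/K)^S$ correspond to the $\mathcal L$-vertices
of $\Gamma(S)$, the components of $((\Pi\times Y)/K)^S$ correspond to the
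edges, and the projections send an edge to its two ends.

Collapsing these components to points gives a map $Z^S\to\Gamma(S)$. By
choosing a base point in each component, and joining base points by paths, we
obtain a right inverse to this map up to homotopy. Hence the graph $\Gamma(S)$
is non-empty and connected and has $H_1(\Gamma(S),\GF(r))=0$. So it is a tree.
\end{proof}

\begin{corollary}\label{treecor}
The following hold.
\begin{enumerate}
\item If $R\le X$ has prime order and lies in no conjugate of $P$, then
$N_{\ov X}(\ov R)=\ov{N_X(R)}$.
\item If $S\le\ov X$ has prime order and lies in no conjugate of $\ov P$, then
$S=\ov R$ for some $R$ as in {\rm (i)}.
\item If $P$ is malnormal in $X$, then $\ov P$ is malnormal in $\ov X$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the vertex of $\Gamma(\ov R)$ containing $R$ lies on no edge. It is
therefore the only vertex and is fixed by $N_{\ov X}(\ov R)$. In (ii) the set
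$\mathcal P$ is empty. So $\mathcal L$ is not empty, and its members lie in no
conjugate of $P$.

Suppose that $P$ is malnormal and that $\ov P\cap\ov{P^g}\ne1$. As $\ov P$ is
finite, this intersection contains a subgroup $S$ of prime order. A member of
$\mathcal L$ lies in at most one conjugate of $P$, so every $\mathcal L$-vertex
of $\Gamma(S)$ is on at most one edge. Since $\Gamma(S)$ is connected, it has
at most one $\mathcal P$-vertex. Thus $P$ and $P^g$ are $K$-conjugate and
$g\in PK$. This proves (iii).
\end{proof}

\section{Admissible groups}

We now specify the local structure which is maintained throughout the
construction.

\begin{definition}\label{adm}
A hyperbolic group $X$ with a distinguished involution $t$ is \emph{admissible}
provided the following hold.
\begin{enumerate}
\item[(A1)] Every involution of $X$ is conjugate to $t$, and $t$ is the only
involution in $C_X(t)$.
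\item[(A2)] If $R\le X$ has odd prime order, then $N_X(R)$ is finite, and it
either centralizes an involution or is small.
\end{enumerate}
A homomorphism $\phi:X\to X'$ is \emph{tame} if its kernel is torsion-free and
$N_{X'}(\phi(R))=\phi(N_X(R))$ whenever $R$ has odd prime order and $N_X(R)$ is
small.
\end{definition}

The first alternative in (A2) holds precisely when $R$ centralizes an
involution, and the second holds precisely when it does not. A composite of
tame homomorphisms is tame. We write $t$ for the image of $t$ under any of the
homomorphisms considered below.

\begin{lemma}\label{mal}
If $X$ is admissible, then $C_X(t)$ is malnormal in $X$.
\end{lemma}

\begin{proof}
Suppose that $x\ne1$ centralizes both $t$ and an involution $u\ne t$. If $x$
has finite order, then we may assume that this order is prime, and it is odd by
(A1). By (A2), $N_X(\gen x)$ lies in the centralizer of an involution. As it
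contains $t$ and $u$, this contradicts (A1).

So $x$ has infinite order. Then $C_X(x)$ is elementary and has infinite centre,
and hence it maps onto an infinite cyclic group with finite kernel. It follows
that $\gen{t,u}$ is finite. By (A1), $X$ has no fours groups, so $tu$ has odd
order. Now $x$ centralizes a subgroup of odd prime order, contrary to (A2).
\end{proof}

From here on $C$ is a fixed flexible group with involution $t$, and
$$\Delta=\gen{t,a\mid t^2=a^3=(ta)^7=1}.$$
The group $\Delta$ is perfect and is generated by the conjugates of $t$. It is
a cocompact Fuchsian group, so it is hyperbolic. Its non-trivial finite
subgroups are the conjugates of $\gen t$, $\gen a$ and $\gen{ta}$, and these
are self-normalizing. Hence $\Delta$ is admissible and $C_\Delta(t)=\gen t$.

\begin{definition}\label{approx}
An \emph{approximation} $(X,A)$ consists of an admissible quotient $X$ of
$\Delta$, a finite subgroup $A$ of $C$, and an isomorphism by which we identify
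$A$ with $C_X(t)$. An approximation $(X',A')$ \emph{follows} $(X,A)$ if the map
$\Delta\to X'$ factors through a tame epimorphism $X\to X'$, if $A\le A'$, and
if this epimorphism restricts to the inclusion of $A$ in $A'$.
\end{definition}

Thus $(\Delta,\gen t)$ is an approximation, and the relation ``follows'' is
transitive.

\begin{lemma}\label{nonel}
If $(X,A)$ is an approximation, then $X$ is not elementary.
\end{lemma}

\begin{proof}
An infinite elementary group has a quotient of order $2$, whereas $X$ is
perfect. Suppose that $X$ is finite. By Lemma~\ref{mal} and Frobenius' Theorem,
$A$ has a normal complement in $X$, and so $A$ is a quotient of $\Delta$. Then
$A$ is generated by involutions, which gives $A=\gen t$. This is impossible as
$\Delta$ is perfect.
\end{proof}

\begin{lemma}\label{onto}
Suppose that $X$ is admissible, that $C_X(t)$ is finite and that $H\le X$ is
not elementary. Then there is a tame epimorphism onto an admissible group
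$\ov X$ such that $\ov H=\ov X$ and $C_X(t)$ is mapped isomorphically onto
$C_{\ov X}(t)$.
\end{lemma}

\begin{proof}
Every element of prime order in $X$ has finite centralizer. Hence the infinite
group $H$ normalizes no non-trivial finite subgroup, and Theorem~\ref{Olsh}
applies. By Theorem~\ref{Olsh}(ii), every subgroup of prime order in $\ov X$ is
the image of a subgroup $R=\gen x$ of the same order. Suppose that
$\ov x^{\,\ov g}=\ov x^{\,i}$. By Theorem~\ref{Olsh}(iii), $x^h=x^i$ for some
$h\in X$, and then $\ov g\in\ov{C_X(x)h}$. Therefore
$N_{\ov X}(\ov R)=\ov{N_X(R)}$, and this group is isomorphic to $N_X(R)$
because the kernel is torsion-free. All the assertions follow.
\end{proof}

The next lemma ensures that every element of $C$ is eventually used.

\begin{lemma}\label{grow}
Suppose that $(X,A)$ is an approximation and $c\in C$. Then $(X,A)$ is followed
by an approximation $(X',A')$ with $c\in A'$.
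\end{lemma}

\begin{proof}
Put $A'=\gen{A,c}\le C$ and $Y=X*_AA'$. Then $A'$ is finite and $Y$ is
hyperbolic. Consider the action of $Y$ on the Bass--Serre tree. An element
which fixes two vertices of type $A'$ fixes two edges at some vertex of type
$X$, and so it is trivial by Lemma~\ref{mal}. Hence $A'$ is malnormal in $Y$.
In particular, $C_Y(t)=A'$, and $A'$ contains the normalizer of each of its
subgroups of prime order.

If $R\le X$ has prime order and lies in no $X$-conjugate of $A$, then $R$ fixes
only one vertex, and so $N_Y(R)=N_X(R)$. Every finite subgroup of $Y$ is
conjugate into $X$ or $A'$. It follows that $Y$ is admissible and that the
inclusion of $X$ in $Y$ is tame. By Lemma~\ref{nonel} we may apply
Lemma~\ref{onto} to $Y$ with $H=X$. The resulting group $X'$ is a quotient of
$X$, and $(X',A')$ follows $(X,A)$.
\end{proof}

\section{The centralizer of $t$ after a filling}

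In this section we make an infinite elementary subgroup finite. Two fillings
are needed. The first may make the centralizer of $t$ infinite, and the second
maps that centralizer back into $C$.

Let $(X,A)$ be an approximation and let $P=E(g)$, where $g\in X$ has infinite
order. Elements of prime order in $X$ have finite centralizers, so $P$ has no
non-trivial finite normal subgroup. Hence $P$ is infinite cyclic or infinite
dihedral. Let $\gen h$ be its largest infinite cyclic subgroup.

\begin{notation}\label{nota}
Let $n\ge3$ be odd and so large that $N=\gen{h^n}$ is disjoint from the set $B$
given by Theorem~{\rm\ref{fill}} for $X$ and $P$. Let $K$ be the normal closure
of $N$ in $X$, and put $\ov X=X/K$ and $D=C_{\ov X}(t)$.
\end{notation}

The results of Section~4 apply. Thus $\ov X$ is hyperbolic, $K$ is torsion-free,
$\ov h$ has order $n$ and $\ov P$ is small. We identify $A$ with its image in
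$\ov X$.

\begin{lemma}\label{structD}
There is a free group $F$ of finite rank such that
$D=A*_{\gen t}(\gen t\times F)$.
\end{lemma}

\begin{proof}
The group $D$ acts without inversions on the tree $\Gamma(\gen t)$, and $t$
fixes every vertex. Each member of $\mathcal L$ has the form $\gen{t^x}$ with
$x\in X$ by (A1), and then $\ov x\in D$. So $D$ is transitive on the
$\mathcal L$-vertices, and the stabilizer of one of them is $A$. The stabilizer
of a $\mathcal P$-vertex is the centralizer of $t$ in a small group containing
$t$, and so it is $\gen t$. Every edge has a $\mathcal P$-vertex as an end.

Consequently $D/\gen t$ is the fundamental group of a graph of groups in which
one vertex group is $A/\gen t$ and all the other vertex and edge groups are
trivial. Therefore $D/\gen t=(A/\gen t)*F$ for a free group $F$, and $F$ has
finite rank by Lemma~\ref{hyp}(ii). Lifting a basis of $F$ to $D$ defines a
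homomorphism $A*_{\gen t}(\gen t\times F)\to D$. It is injective on the central
subgroup $\gen t$ and is an isomorphism modulo $\gen t$. Hence it is an
isomorphism.
\end{proof}

\begin{lemma}\label{Xadm}
The group $\ov X$ is admissible and the map $X\to\ov X$ is tame.
\end{lemma}

\begin{proof}
An involution of $\ov X$ is the image of an involution of $X$. This is clear if
it lies in a conjugate of $\ov P$, and otherwise it is
Corollary~\ref{treecor}(ii). So all involutions of $\ov X$ are conjugate to
$t$. By Lemma~\ref{structD}, the elements of finite order in $D$ are
$D$-conjugate into $A$. Hence $t$ is the only involution in $D$, and (A1) holds.

Let $S\le\ov X$ have odd prime order. As $P$ has no elements of odd prime
order, $\Gamma(S)$ has no edges, and so it has just one vertex by
Theorem~\ref{tree}. If this is an $\mathcal L$-vertex, then $N_{\ov X}(S)$ is
the isomorphic image of $N_X(R)$ for any $R\in\mathcal L$. If it is a
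$\mathcal P$-vertex, then $N_{\ov X}(S)=N_{\ov Q}(S)=\ov Q$ for some conjugate
$Q$ of $P$, and this group is small. Thus (A2) holds and the map is tame.
\end{proof}

We can now use the flexibility of $C$.

\begin{lemma}\label{kill}
For all sufficiently large odd $n$, $(X,A)$ is followed by an approximation in
which the image of $h$ has order $n$.
\end{lemma}

\begin{proof}
We use Notation~\ref{nota}. If $F=1$, then $(\ov X,A)$ is as required. So
assume that $F\ne1$. Then $D$ is an infinite subgroup of $\ov X$ which is
quasiconvex by Lemma~\ref{hyp}(ii) and malnormal by Lemmas~\ref{mal} and
\ref{Xadm}. Let $B'\subseteq D\setminus\{1\}$ be the finite set given by
Theorem~\ref{fill} for $\ov X$ and $D$, and let $\Omega$ be the image of
$B'\setminus\{t\}$ in
$$D/\gen t=(A/\gen t)*F\le(C/\gen t)*F.$$
Definition~\ref{flex}(ii) provides a homomorphism $D/\gen t\to C/\gen t$ which
is the identity on $A/\gen t$ and whose kernel is disjoint from $\Omega$. By
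Lemma~\ref{structD} it lifts to a homomorphism $\rho:D\to C$ which is the
identity on $A$.

Put $A'=\rho(D)$ and $N'=\ker\rho$. The group $A'$ is finitely generated, and
so it is finite. The subgroup $N'$ is disjoint from $B'$. It is torsion-free,
because it meets $A$ trivially and the elements of finite order in $D$ are
conjugate into $A$. Let $X'$ be the quotient of $\ov X$ by the normal closure
of $N'$. By Theorem~\ref{fill}, $X'$ is hyperbolic, the kernel of $\ov X\to X'$
is torsion-free, and $\rho$ identifies the image of $D$ with $A'$. In
particular, the image of $h$ has order $n$.

We apply Corollary~\ref{treecor} to this second filling. By part (iii), $A'$ is
malnormal in $X'$. So $C_{X'}(t)=A'$, and $A'$ contains the normalizer of each
of its subgroups of prime order. Suppose that $S\le X'$ has prime order and
lies in no conjugate of $A'$. By part (ii), $S$ is the image of a subgroup
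$R\le\ov X$ of prime order which lies in no conjugate of $D$. As $\ov X$ is
admissible, such subgroups $R$ are exactly the subgroups of odd prime order
with small normalizer. By part (i), the normalizer of each such $R$ is mapped
onto the normalizer of its image. Hence $X'$ is admissible and $\ov X\to X'$ is
tame. Together with Lemma~\ref{Xadm} this shows that $(X',A')$ follows $(X,A)$.
\end{proof}

\section{Proof of Theorem~\ref{MT}}

It remains to combine the three operations and to examine the limit. Let
$c_1,c_2,\dots$ list the elements of $C$ and let $\Sigma_1,\Sigma_2,\dots$ list
the finite subsets of $\Delta$. Put $(X_0,A_0)=(\Delta,\gen t)$. We pass from
$(X_{i-1},A_{i-1})$ to an approximation $(X_i,A_i)$ which follows it in three
steps.

\begin{enumerate}
\item[(a)] Apply Lemma~\ref{grow} with $c=c_i$.
\item[(b)] Let $H$ be the image of $\gen{\Sigma_i}$ in the group so obtained.
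If $H$ is finite, do nothing. If $H$ is infinite and elementary, apply
Lemma~\ref{kill} with $P\ge H$, so that the image of $H$ becomes finite. If $H$
is not elementary, apply Lemma~\ref{onto}, so that the image of $H$ becomes the
whole group.
\item[(c)] Choose an element $g$ of infinite order, as we may by
Lemma~\ref{nonel}. Choose two different values of $n$ for which
Lemma~\ref{kill} applies with $P=E(g)$, and apply the lemma with one of them.
\end{enumerate}

Let $G$ be the direct limit of the groups $X_i$. Then $G$ is a quotient of
$\Delta$, and any finite set of relations which holds in $G$ already holds in
some $X_i$. The maps $X_i\to G$ have torsion-free kernels, and every subgroup
of prime order in $G$ is the image of a subgroup of the same order in some $X_i$.

\begin{lemma}\label{limit}
The following hold.
\begin{enumerate}
\item $G$ is infinite and periodic, and its proper subgroups are locally finite.
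\item All involutions of $G$ are conjugate to $t$, and $C_G(t)=C$ is malnormal
in $G$.
\item If $R\le G$ has prime order and lies in no conjugate of $C$, then $R$ has
odd order and $N_G(R)$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ were finite, then it would be finitely presented, and so $X_i\to G$
would be an isomorphism for some $i$. This contradicts Lemma~\ref{nonel}. By
step (b), the cyclic subgroups of $G$ are finite, and every finitely generated
subgroup is finite or equal to $G$. This proves (i).

The centralizer of $t$ in $G$ is the union of the images of the groups $A_i$,
and by step (a) this union is $C$. The other statements in (ii) pass to the
limit from (A1) and Lemma~\ref{mal}.

Let $R$ be as in (iii). Then $R$ centralizes no involution, and in particular
it has odd order. Choose $R_i\le X_i$ of prime order which maps onto $R$. Then
$R_i$ centralizes no involution, so $N_{X_i}(R_i)$ is small. As all the maps
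$X_i\to X_j$ are tame, $N_G(R)$ is the isomorphic image of $N_{X_i}(R_i)$.
\end{proof}

\begin{lemma}\label{subgroups}
Suppose that $H$ is a proper subgroup of $G$ which lies in no conjugate of $C$.
Then $H$ is small and $N_G(H)$ is finite.
\end{lemma}

\begin{proof}
Assume first that $H$ is finite. We claim that $H$ has a normal subgroup
$W\ne1$ which meets every conjugate of $C$ trivially. If $H$ itself does so, we
take $W=H$. Otherwise some $H\cap C^g$ is a proper non-trivial malnormal
subgroup of $H$. Then $H$ is a Frobenius group and we let $W$ be its kernel,
which is nilpotent by Thompson's Theorem. A nilpotent group has no proper
non-trivial malnormal subgroup. So $W\cap C^x\ne1$ would imply $W\le C^x$ and
then $H\le N_G(W)\le C^x$. This proves the claim.

The group $W$ has odd order. Each non-trivial Sylow subgroup of $W$ centralizes
one of its subgroups of prime order, and so it is cyclic by
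Lemma~\ref{limit}(iii). Hence the Sylow subgroup for the largest prime divisor
of $|W|$ is normal in $W$, and $W$ has a characteristic subgroup $R$ of prime
order. Now $R\le H\le N_G(R)$, and so $H$ is small by Lemma~\ref{limit}(iii).

In general $H$ is locally finite. Since a non-trivial element lies in at most
one conjugate of $C$, there is a finite subgroup $H_0\le H$ which lies in no
conjugate of $C$. Then $H_0$ is small and non-trivial. Let $R\le H_0$ have odd
prime order. Every finite subgroup of $H$ which contains $H_0$ is small, and so
it normalizes $R$. Thus $H\le N_G(R)$. As $C$ is malnormal, $R$ lies in no
conjugate of $C$. Therefore $N_G(R)$ is small, and so is $H$. Finally $R$ is
characteristic in $H$, which gives $N_G(H)\le N_G(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{MT}}]
The group $G$ is generated by two elements as it is a quotient of $\Delta$. By
Lemmas~\ref{limit} and \ref{subgroups}, it is infinite and periodic and
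satisfies (i) and (ii). In particular, $G$ is not locally finite. On the other
hand, the normalizer of a non-trivial proper subgroup of $G$ either lies in a
conjugate of $C$ or is finite. Hence $G$ is simple.

To count the groups, fix all the choices in the construction, as functions of
the preceding ones, except for the choice between the two values of $n$ in step
(c). Each infinite binary sequence then determines a quotient of $\Delta$. If
two sequences first differ at stage $i$, then a preimage in $\Delta$ of the
element $h$ used in step (c) at that stage has different orders in the two
quotients. So we obtain $2^{\aleph_0}$ different kernels. There are only
countably many homomorphisms from $\Delta$ to a given countable group, and
therefore the quotients fall into $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{Shl}} and {\rm\ref{lin}}]
For Theorem~\ref{Shl}, apply Theorem~\ref{MT} to the group given by
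Lemma~\ref{embed} with $A=\gen t$. For Theorem~\ref{lin}, apply it to
$\SL_2(k)$, which is flexible by Lemma~\ref{SL2}, and note that small groups
have faithful complex representations of degree $2$.
\end{proof}

\end{document}
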